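\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\Capp}{\mathsf{c}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\bY}{\mathbf{Y}}
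\newcommand{\bn}{\mathbf{n}}

\allowdisplaybreaks
\begin{document}
\title{Stable pairs on local curves and black hole entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large degree growth of the all genus curve counts of local curves with positive torus weights. For a Calabi--Yau local curve of genus $g\geq 2$ with its diagonal action and almost every real string coupling $u\in(0,2\pi)$, the logarithm of the degree $d$ partition function is asymptotic to $\frac{2g-2}{3}\sqrt{2u(2\pi-u)}\,d^{3/2}$. This is the Bekenstein--Hawking entropy of a five-dimensional black hole, with the exact constant, and it is the local curve analogue of a conjecture of Katz, Klemm and Vafa. The proof combines reflection positivity, a new cancellation-free formula for the level $(1,0)$ cap, and an estimate for Bethe roots.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
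\tableofcontents

\section{Introduction}
\subsection{Context}
Let $W$ be a smooth projective Calabi--Yau threefold with Gopakumar--Vafa invariants $n_{h,\beta}$. A great deal is known about the structure of curve counts in a fixed class $\beta$. Much less is known about their size as $\beta$ grows. In fixed genus one expects exponential growth, but the sum over all genera should count the states of a black hole and be far larger.

More precisely, let $H$ be an ample divisor. The black hole of \cite{BMPV} with charge $dH^2\in H_2(W)$ and spin $J$ has Bekenstein--Hawking entropy
\begin{equation}\label{eq:BH}
2\pi\sqrt{\mathcal{Q}^3-J^2},\qquad \mathcal{Q}^{3/2}=\tfrac{\sqrt2}{3}\,H^3\,d^{3/2}.
\end{equation}
For $J=0$ this leads to the following prediction.

\begin{conjecture}[\cite{KKV,HKMT}]\label{conj:KKV}
As $d\to\infty$ one has
\[
\log\Big|\sum_{h\geq0}\binom{2h+2}{h+1}n_{h,dH^2}\Big|\sim \frac{2\sqrt2\,\pi}{3}\,H^3\,d^{3/2}.
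\]
\end{conjecture}

\begin{remark}\label{rem:context}
\begin{enumerate}
\item There is strong numerical evidence for Conjecture \ref{conj:KKV} \cite{HKMT,AKP,Hecht}. The derivations of \eqref{eq:BH} from curve counts that we know of need an elliptic fibration and pass through modular forms. See \cite{Vafa,KKV}, and see \cite{OPix} for the relevant counts on $K3\times E$.
\item In the Gromov--Witten partition function with genus parameter $u$, a state of spin $J$ is weighted by $e^{2iJ(u-\pi)}$. The critical value in $J$ of the sum of \eqref{eq:BH} and $2iJ(u-\pi)$ is
\begin{equation}\label{eq:BHu}
\tfrac{2}{3}\,H^3\sqrt{2u(2\pi-u)}\;d^{3/2}.
\end{equation}
This is the form that the entropy takes at real coupling $0<u<2\pi$.
\end{enumerate}
\end{remark}

In this paper we solve the corresponding problem for \emph{local curves}. These are the threefolds $X=\Tot_C(L_1\oplus L_2)$, where $C$ is a smooth projective curve of genus $g$ and $L_i$ is a line bundle of degree $l_i$. The torus $T=(\BC^*)^2$ scales the two summands with weights $t_1,t_2$. By a theorem of Pardon \cite{Pardon}, equivariant local curves are the building blocks for curve counting on all Calabi--Yau threefolds.

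Let $P_{n,d}\in\BQ(t_1,t_2)$ be the equivariant stable pair invariant of $X$ in degree $d$ and Euler characteristic $n$, and put $Z_d(p)=\sum_nP_{n,d}\,p^n$. With $d_\beta=d(2-2g+l_1+l_2)$, let
\[
\GW_d=\GW_d(g|l_1,l_2)=\sum_{h}u^{2h-2+d_\beta}\int_{[\overline M^\bullet_h(X,d)]^{vir}}1
\]
be the disconnected Gromov--Witten partition function of Bryan and Pandharipande. By \cite{BP,OP,MPT} the series $Z_d$ is a rational function and
\begin{equation}\label{eq:GWPT}
(-p)^{-d_\beta/2}Z_d(p)=(-i)^{d_\beta}\,\GW_d(u),\qquad p=-e^{iu}.
\end{equation}
The poles of $\GW_d$ lie among the zeros of
\[
\delta_d(u)\coloneqq\min_{1\leq k\leq d}|\sin(ku/2)|
\]
by \cite[Theorem 5]{PP}. We call $u\in(0,2\pi)$ \emph{Diophantine} if $\delta_d(u)>0$ for all $d$ and $\log\delta_d(u)=o(\sqrt d)$. This holds whenever $u/2\pi$ is irrational and not a Liouville number, hence for almost all $u$.

Our most important case is the diagonal action $t_1=t_2$. For $l_1+l_2=2g-2$ it defines the local invariants of a curve in a Calabi--Yau threefold, which were the original motivation of \cite{BP}.

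\begin{theorem}\label{thm:CY}
Let $t_1=t_2>0$ and suppose that $l=l_1+l_2$ is even and positive. For every Diophantine $u$ one has $\GW_d(u)>0$ and
\[
\log\GW_d(u)\sim\frac l3\sqrt{2u(2\pi-u)}\;d^{3/2}
\]
as $d\to\infty$. Moreover
\[
\max_{|n|\leq d^6}\log|P_{n,d}|\sim\frac{\sqrt2\,\pi}{3}\,l\,d^{3/2}.
\]
\end{theorem}

This applies to every Calabi--Yau local curve of genus $g\geq2$. If $C\subset W$ is cut out transversally by two sections of $H$ and $X$ is its normal bundle, then $l=2H^3$ and $d[C]=dH^2$. The two expressions in Theorem \ref{thm:CY} are then exactly \eqref{eq:BHu} and the right hand side of Conjecture \ref{conj:KKV}.

Theorem \ref{thm:CY} follows from Theorem \ref{thm:main} below. We first describe the two new inputs to its proof.

\subsection{A formula without cancellation}
The local theory of curves is a topological quantum field theory \cite{BP}. The degree $l_1$ is raised by the \emph{level $(1,0)$ cap}, which is $\CO(1)\oplus\CO\to\BP^1$ relative to one fiber. Its partition functions $\GW(0|1,0)_\mu$ are indexed by partitions $\mu\vdash d$. In \cite{BP} they are determined implicitly, by inverting the level $(-1,0)$ cap in a Frobenius algebra. We compute them directly.

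For a sequence $c=(c_k)_{k\geq1}$ and variables $\xi_k$, write $\xi_\mu=\prod_i\xi_{\mu_i}$ and define $I_\mu(c)$ by
\begin{equation}\label{eq:Idef}
\begin{split}
\sum_{\mu\vdash d}I_\mu(c)\,\xi_\mu=&\int_{0<\rho_1<\dots<\rho_d}d\rho\;e^{-\rho_1-\dots-\rho_d}\\
&\cdot[z_1\cdots z_d]\exp\Bigg(\sum_{i<j}\sum_{k\geq1}c_k\big(1-e^{-k(\rho_j-\rho_i)}\big)\frac{z_i^k}{z_j^k}+\sum_{i}\sum_{k\geq1}\xi_kz_i^k\Bigg).
\end{split}
\end{equation}
Only finitely many terms contribute to the coefficient of $z_1\cdots z_d$. Hence $I_\mu(c)$ is a polynomial in $c_1,\dots,c_d$ with nonnegative coefficients. Put
\[
\sigma_k\coloneqq2\sin(ku/2).
\]

\begin{theorem}\label{thm:cap}
For every $\mu\vdash d$ one has
\[
\GW(0|1,0)_\mu=\frac{I_\mu(c)}{(t_1t_2)^d}\prod_{i}\frac{\sigma_{\mu_i}}{\mu_it_1},\qquad\text{where } c_k=\frac{t_2}{t_1}\cdot\frac{\sigma_k^2}{k}.
\]
\end{theorem}

For real $u$ and positive $t_i$ all $c_k$ are nonnegative. The function $u(2\pi-u)$ enters through the Fourier series
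\begin{equation}\label{eq:Fourier}
\sum_{k\geq1}\frac{\sigma_k^2}{k^2}=\frac{u(2\pi-u)}{2},\qquad 0\leq u\leq2\pi .
\end{equation}

\subsection{Bethe roots}
We also have to control the effect of adding a handle to $C$. Schimpf \cite{Schimpf} expresses the stable pair invariants of local curves as sums over solutions of Bethe equations. These solutions are power series in $p$, while we need information on the circle $|p|=1$ that is uniform in $d$. We obtain it by following the Bethe roots in a small neighborhood of the antidiagonal $t_1+t_2=0$. For $d\geq2$ put
\[
\eta_d(u)\coloneqq d\log\big(d/\delta_d(u)\big),
\]
so that $\eta_d(u)=o(d^{3/2})$ for Diophantine $u$.

\begin{theorem}\label{thm:handle}
For $t_1,t_2>0$ there is a constant $C$ such that $|\GW_d(2|0,0)(u)|\leq e^{C\eta_d(u)}$ for all $d\geq2$ and all real $u$ with $\delta_d(u)>0$.
\end{theorem}

\subsection{The main Theorem}
Fix $g\geq0$, integers $l_1,l_2$ and real weights $t_1,t_2>0$. For $0<u<2\pi$ define
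\begin{equation}\label{eq:S}
S(u)\coloneqq\frac13\sqrt{2u(2\pi-u)}\cdot\max\Bigg(0,\;l_1\sqrt{\frac{t_2}{t_1}}+l_2\sqrt{\frac{t_1}{t_2}}\Bigg).
\end{equation}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item\label{it:upper} Suppose that $l_1l_2\geq0$ or $t_1=t_2$. There is a constant $C$ such that
\[
\log|\GW_d(u)|\leq S(u)\,d^{3/2}+C\eta_d(u)
\]
for all $d\geq2$ and all $u\in(0,2\pi)$ with $\delta_d(u)>0$.
\item\label{it:lower} Suppose that $l_1+l_2$ is even. Then $\GW_d(u)>0$ for all real $u$ with $\delta_d(u)>0$, and for Diophantine $u$ one has
\[
\log\GW_d(u)\geq S(u)\,d^{3/2}-o(d^{3/2}).
\]
\end{enumerate}
\end{theorem}

The connected series are defined by $\sum_{d\geq1}\GW_d^{\mathrm{conn}}Q^d=\log\big(1+\sum_{d\geq1}\GW_dQ^d\big)$.

\begin{corollary}\label{cor:main}
Suppose that the hypotheses of both parts of Theorem \ref{thm:main} hold and that $S(\pi)>0$.
\begin{enumerate}
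\item\label{it:conn} For Diophantine $u$ one has
\[
\lim_{d\to\infty}\frac{\log\GW_d(u)}{d^{3/2}}=\limsup_{d\to\infty}\frac{\log|\GW^{\mathrm{conn}}_d(u)|}{d^{3/2}}=S(u).
\]
\item\label{it:coeff} One has $\log|P_{n,d}|\leq S(\pi)d^{3/2}+Cd\log(d+|n|)$ for all $n$ and all $d\geq 2$, and
\[
\max_{|n|\leq d^6}\log|P_{n,d}|\sim S(\pi)\,d^{3/2}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Benini, Hristov and Zaffaroni \cite{BHZ} computed the twisted index of $d$ membranes by a saddle point argument; see also \cite{HM}. Up to sign conventions their answer is $\frac13d^{3/2}\sqrt{2\Delta_1\Delta_2\Delta_3\Delta_4}\,\sum_a\mathfrak n_a/\Delta_a$, and it reproduces the entropy of black holes in $AdS_4$. When it is positive, \eqref{eq:S} is the limit of their coefficient for $\Delta=(\epsilon t_1,\epsilon t_2,u,2\pi-u)$, $(\mathfrak n_1,\mathfrak n_2)=(l_1,l_2)$ and $\epsilon\to0$. Their argument evaluates a single solution of the Bethe equations. A proof must also show that no other solution is larger and that the sum does not cancel. Here these are Propositions \ref{prop:spectrum} and \ref{prop:positivity}.
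\item The positivity of the weights matters. For $t_1=-t_2$ the closed formula \cite[Theorem 7.1]{BP} gives $|\GW_d(u)|\leq e^{C\eta_d(u)}$, so the entropy is invisible on the antidiagonal.
\item We do not prove Conjecture \ref{conj:KKV} for any compact threefold. For local curves two bounds remain open: the lower bound for odd $l_1+l_2$, and the upper bound when $l_1l_2<0$ and $t_1\neq t_2$.
\end{enumerate}
\end{remark}

\subsection{Content}
Section \ref{sec:TQFT} shows that the local theory is reflection positive at real coupling. Section \ref{sec:cap} proves Theorem \ref{thm:cap} by computing the relative invariants of $\BP^2\times\BC$ in two ways. Section \ref{sec:main} deduces Theorem \ref{thm:main} and Corollary \ref{cor:main}, and with them Theorem \ref{thm:CY}. It uses Theorem \ref{thm:handle}, which is proved in Section \ref{sec:Bethe}, and two estimates for $I_\mu(c)$, which are proved in Section \ref{sec:aux}.

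\subsection{Related work}
The closest earlier results are the exact solutions of the local theory in \cite{BP,OP} and \cite{Schimpf}. Like the recent rationality theorem \cite{AJ}, they concern one curve class at a time. Large degree asymptotics in fixed genus are a different regime; see \cite{GTX} for $\BP^2$. In \cite{AOSV} the antidiagonal theory of local curves is related to four-dimensional black holes through $q$-deformed Yang--Mills theory.

The operator in Lemma \ref{lem:degeneration} is an equivariant form of the Fock space operators of Cooper--Pandharipande \cite{CP} and Block--G\"ottsche \cite{BG}. Its nontrivial matrix entries were computed by Bousseau \cite{Bousseau}. The coefficient in \eqref{eq:Idef} is a weighted count of integer flows on a complete graph, similar to the number of Tesler matrices. The growth of such numbers is studied in \cite{LM,BBM}. The use of independent random variables in Lemma \ref{lem:lower} follows the maximum entropy method, as in \cite{BH}.

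\section{The local theory at real coupling}\label{sec:TQFT}
\subsection{Notation}
For a partition $\mu$ let $\ell(\mu)$ be its length and $\zz(\mu)=|\Aut\mu|\prod_i\mu_i$. We have $\sum_{\mu\vdash d}\zz(\mu)^{-1}=1$, and there are at most $2^d$ partitions of $d$. Constants denoted by $C$ or implied by $O(\cdot)$ may change from line to line. In Sections \ref{sec:TQFT}--\ref{sec:Bethe} they depend only on $g,l_1,l_2,t_1,t_2$.

We recall the formalism of \cite[Sections 3, 4 and 6]{BP}. The partition function of a local curve relative to $r$ fibers is denoted $\GW(g|l_1,l_2)_{\mu^1\dots\mu^r}$. Its genus $h$ term is weighted by $u$ to the power
\begin{equation}\label{eq:norm}
2h-2+\#\{\text{contact points}\}+\int_\beta c_1(\text{log tangent bundle}).
\end{equation}
It is a Laurent series in $u$ with coefficients in $\BQ[t_1^{\pm1},t_2^{\pm1}]$. By the relative form of \eqref{eq:GWPT} and \cite[Theorem 5]{PP}, it lies in the ring
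\[
\BC[t_1^{\pm1},t_2^{\pm1},e^{\pm iu/2},\sigma_1^{-1},\dots,\sigma_d^{-1}].
\]
We may therefore evaluate it at $t_1,t_2>0$ and at any real $u$ with $\delta_d(u)>0$. The value is real and depends continuously on $t_1,t_2$. We fix such $t_1,t_2,u$ for the rest of this section.

Let $\mathsf F_d$ be the degree $d$ part of $\BR[x_1,x_2,\dots]$, where $\deg x_k=k$. Give it the inner product
\begin{equation}\label{eq:metric}
\langle x_\mu,x_\nu\rangle=\delta_{\mu\nu}\,\zz(\mu)(t_1t_2)^{\ell(\mu)},
\end{equation}
and define the caps $\Capp(l_1,l_2)=\sum_{\mu\vdash d}\GW(0|l_1,l_2)_\mu\,x_\mu$. The gluing formulas \cite[Theorem 3.2]{BP} say the following. The tensor $\GW(0|0,0)_{\lambda\mu\nu}$ defines a product $*$ that makes $\mathsf F_d$ a commutative Frobenius algebra with pairing \eqref{eq:metric} and unit $\Capp(0,0)$. Furthermore
\begin{equation}\label{eq:gluing}
\Capp(l_1,l_2)*\Capp(l_1',l_2')=\Capp(l_1+l_1',l_2+l_2'),\qquad \GW_d(g|l_1,l_2)=\langle \mathsf G^{*g},\Capp(l_1,l_2)\rangle,
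\end{equation}
where $\mathsf G=\sum_iv_i*v_i$ for an orthonormal basis $(v_i)$. By \cite[Section 6]{BP} we have
\begin{equation}\label{eq:knowncaps}
\Capp(0,0)=\frac{x_1^d}{d!\,(t_1t_2)^d},\qquad
\Capp(-1,0)=\sum_{\mu\vdash d}\frac{(-1)^{d-\ell(\mu)}}{\zz(\mu)\,t_2^{\ell(\mu)}\prod_i\sigma_{\mu_i}}\,x_\mu .
\end{equation}
Exchanging $t_1$ and $t_2$ exchanges $\Capp(l_1,l_2)$ and $\Capp(l_2,l_1)$.

\subsection{Reflection positivity}
\begin{proposition}\label{prop:positivity}
There are real numbers $A_\alpha,B_{1,\alpha},B_{2,\alpha}$, for $1\leq\alpha\leq\dim\mathsf F_d$, such that
\begin{equation}\label{eq:spectral}
\GW_d(g|l_1,l_2)=\sum_\alpha A_\alpha^{g-1}B_{1,\alpha}^{l_1}B_{2,\alpha}^{l_2}
\end{equation}
for all $g,l_1,l_2$. They satisfy $A_\alpha>0$ and $B_{1,\alpha}B_{2,\alpha}>0$. If $t_1=t_2$, then $B_{1,\alpha}=B_{2,\alpha}$. In particular, every term of \eqref{eq:spectral} is positive when $l_1+l_2$ is even.
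\end{proposition}

\begin{proof}
The form \eqref{eq:metric} is positive definite. The multiplication operators are self-adjoint and commute, so they are simultaneously diagonalizable over $\BR$. Hence $\mathsf F_d$ has an orthogonal basis of idempotents $e_\alpha$. Put $A_\alpha=\langle e_\alpha,e_\alpha\rangle^{-1}>0$ and write
\[
\Capp(1,0)=\sum_\alpha B_{1,\alpha}e_\alpha,\qquad \Capp(0,1)=\sum_\alpha B_{2,\alpha}e_\alpha.
\]
Then $\mathsf G=\sum_\alpha A_\alpha e_\alpha$, and \eqref{eq:gluing} gives \eqref{eq:spectral}.

Multiplication by $\Capp(1,1)$ is self-adjoint and invertible for all $(t_1,t_2)\in\BR_{>0}^2$, and it depends continuously on $(t_1,t_2)$. Its signature is therefore constant. For $t_1=t_2$ we have $\Capp(1,0)=\Capp(0,1)$, so its eigenvalues $B_{1,\alpha}B_{2,\alpha}$ are squares. Thus they are positive for all $t_1,t_2>0$.
\end{proof}

\section{The level \texorpdfstring{$(1,0)$}{(1,0)} cap}\label{sec:cap}
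In this section $u$ is a formal variable.

\subsection{Relative invariants of \texorpdfstring{$\BP^2\times\BC$}{P2 x C}}
Let $L\subset\BP^2$ be a line and $P$ a point not on $L$, so that $\BP^2\setminus P=\Tot_L\CO(1)$. The action of $T$ on $\Tot_L(\CO(1)\oplus\CO)$ extends to $\BP^2\times\BC$. Fix a point $0\in L$ and let $D$ be the line through $0$ and $P$. The surface $D\times\BC$ has the two fixed points $0$ and $P$, with tangent weights $(t_1,t_2)$ and $(-t_1,t_2)$. The corresponding idempotents in its localized cohomology are
\[
\mathsf e_0=[0]/t_1,\qquad\mathsf e_P=1-[0]/t_1,
\]
where $[0]\in H_T^2(D)$. Let $\gamma\in H^4_T(\BP^2)$ be the class of a point of $L$. It restricts to $t_1\cdot\mathsf{pt}$ on $L$ and to zero at every fixed point.

Consider the Gromov--Witten invariant of $\BP^2\times\BC$ relative to $D\times\BC$ with $n$ insertions of $\gamma$, contact orders $\mu$ weighted by $\mathsf e_0$, and contact orders $\nu$ weighted by $\mathsf e_P$. As in \cite{BP}, domains may be disconnected, no connected component is contracted, and contact points are unlabeled. We sum over the genus with the weight \eqref{eq:norm} and call the result $\langle\gamma^n|\mu,\nu\rangle$. Put
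\[
\mathsf Z_n=\sum_{\mu,\nu}\langle\gamma^n|\mu,\nu\rangle\,x_\mu y_\nu,\qquad\mathsf Z(s)=\sum_{n\geq0}\frac{s^n}{n!}\,\mathsf Z_n .
\]
The degree of the curve is $|\mu|+|\nu|$. Define $\mathsf N=\sum_kkx_k\partial_{x_k}$ and
\[
\mathsf V=\frac1{t_2}\,[z^1]\exp\Bigg(\sum_{k\geq1}\frac{\sigma_k}{kt_1}(x_k-y_k)z^k\Bigg)\exp\Bigg(t_2\sum_{k\geq1}\sigma_k(\partial_{x_k}+\partial_{y_k})z^{-k}\Bigg).
\]

\begin{lemma}\label{lem:degeneration}
We have $\mathsf Z(s)=e^{s(t_1\mathsf N+\mathsf V)}\,1$.
\end{lemma}

\begin{proof}
Degenerate $\BP^2$ equivariantly to the normal cone of $D$. The new component is a Hirzebruch surface $R\to D$, taken relative to its two disjoint sections. The fiber of $R$ over $0$ is pointwise fixed. We let one insertion of $\gamma$ specialize to an interior point of this fiber and keep the others in $\BP^2$. The degeneration formula \cite{Li} gives $\mathsf Z_{n+1}=\mathsf H\,\mathsf Z_n$, where $\mathsf H$ is the operator defined by $R\times\BC$ with one point insertion. The diagonal class of $D\times\BC$ is $t_1t_2(\mathsf e_0\otimes\mathsf e_0-\mathsf e_P\otimes\mathsf e_P)$. Hence an incoming contact point of order $k$ with weight $\mathsf e_0$ or $\mathsf e_P$ acts by
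\begin{equation}\label{eq:incoming}
kt_1t_2\,\partial_{x_k}\qquad\text{or}\qquad-kt_1t_2\,\partial_{y_k},
\end{equation}
and an outgoing one acts by multiplication by $x_k$ or $y_k$.

We now determine the connected invariants of $\Sigma\times\BC$ for $\Sigma=\BP^2$ and $\Sigma=R$. Let $e$ be the degree of the curve in the first case, and its degree over $D$ in the second. Take $n$ insertions of $\gamma$ and $\ell$ labeled contact points, of which $\ell'$ are weighted by $1$ and the rest by $[0]$. The moduli space of genus $h$ relative maps to $\Sigma$ is proper of virtual dimension $h-1+2e+\ell+n$. The factor $\BC$ contributes $\Lambda(t_2)/t_2$, where $\Lambda(t)=\sum_i(-1)^i\lambda_it^{h-i}$. The invariant therefore lies in $t_2^{-1}\BQ[t_1,t_2]$ and is homogeneous of degree
\[
(h-1)+2n+(\ell-\ell')-(h-1+2e+\ell+n)=n-2e-\ell'.
\]
It vanishes if this number is less than $-1$. For $\Sigma=\BP^2$ and $n=0$ this gives $\mathsf Z_0=1$. For $\Sigma=R$ and $n\leq1$ there are three cases left.

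\emph{Case $e=0$, $n=0$.} We localize to the fibers over $0$ and $P$. Up to the factor $\pm(t_1t_2)^{-1}$, each contributes the integral of $\Lambda(\pm t_1)\Lambda(t_2)$ over a proper space of relative maps to $\BP^1$ of virtual dimension $2h-2+\ell$. This is a polynomial of degree $2-\ell$, and $\ell\geq2$. So $\ell=2$, and the integral can be computed nonequivariantly. Since $\lambda_h^2=0$ for $h>0$, only the totally ramified covers of genus $0$ contribute. Their disjoint unions give the identity operator.

\emph{Case $e=0$, $n=1$.} The class $\gamma$ vanishes on the fiber over $P$ and restricts to $t_1\cdot\mathsf{pt}$ on the fiber over $0$. By the divisor equation and the previous case, the contribution to $\mathsf H$ is $t_1\mathsf N$.

\emph{Case $e=1$, $n=1$, $\ell'=0$.} The invariant has degree $-1$, so it is $t_2^{-1}$ times a nonequivariant integral of $(-1)^h\lambda_h$. For contact orders $k_1,\dots,k_\ell$ these integrals are evaluated in \cite[Section 4]{Bousseau}:
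\[
\sum_{h\geq0}u^{2h+\ell}\int_{[\overline M_{h,1}(R,k_1,\dots,k_\ell)]^{vir}}(-1)^h\lambda_h\,\mathrm{ev}^*(\mathsf{pt})\prod_{i=1}^\ell\mathrm{ev}_i^*(\mathsf{pt})=\prod_{i=1}^\ell\frac{\sigma_{k_i}}{k_i}.
\]
The power of $u$ agrees with \eqref{eq:norm}. A weight $1$ gives zero, so replacing a weight $[0]$ by $\mathsf e_0$ or $\mathsf e_P$ multiplies the invariant by $1/t_1$ or $-1/t_1$. The outgoing contact orders add up to one more than the incoming ones. Summing over all contact orders and using \eqref{eq:incoming}, we obtain $\mathsf V$.

Hence $\mathsf H=t_1\mathsf N+\mathsf V$.
\end{proof}

The local curve can be read off from the behavior of $\mathsf Z(s)$ for large $s$.

\begin{lemma}\label{lem:localization}
Each $u$-coefficient of the degree $d$ part of $\mathsf Z(s)$ has the form $\sum_{k=0}^de^{kt_1s}q_k(s)$ with polynomials $q_k$. The polynomial $q_d$ is constant and equals the corresponding coefficient of $\Capp(1,0)$.
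\end{lemma}

\begin{proof}
Let $\pi$ be the universal curve over the moduli space without interior markings, and $f$ the universal map to $\BP^2$. Then $n$ insertions of $\gamma$ amount to the class $(\pi_*f^*\gamma)^n$, so $\mathsf Z(s)$ is obtained by inserting $\exp(s\,\pi_*f^*\gamma)$. We apply virtual localization \cite{GP,GV}.

The image cycle of a fixed map is $kL$ plus a sum of lines through $P$. The integral of $\gamma$ is $t_1$ over $L$ and zero over a line through $P$. So $\pi_*f^*\gamma$ restricts to $kt_1$ plus a nilpotent class on each fixed component. This proves the first claim.

The components with $k=d$ consist of the maps with image $L$. They avoid $P$ and form the fixed locus for $\Tot_L(\CO(1)\oplus\CO)$ relative to the fiber over $0$, with the same virtual normal bundle. On them $\pi_*f^*\gamma=dt_1$, $\mathsf e_0=1$ and $\mathsf e_P=0$. This proves the second claim.
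\end{proof}

\subsection{Proof of Theorem \ref{thm:cap}}
We may specialize $t_1,t_2$ to positive numbers. By Lemma \ref{lem:localization}, $\Capp(1,0)$ is the coefficientwise limit for $s\to\infty$ of the degree $d$ part of $e^{-dt_1s}\mathsf Z(s)|_{y=0}$.

The operator $\mathsf V$ raises the degree by one and $\mathsf N$ preserves it. By Lemma \ref{lem:degeneration} and Duhamel's formula, the degree $d$ part of $\mathsf Z(s)$ is
\[
e^{t_1s\mathsf N}\int_{0<s_1<\dots<s_d<s}\mathsf V(s_d)\cdots\mathsf V(s_1)\,1\;ds_1\cdots ds_d,\qquad\mathsf V(s_i)\coloneqq e^{-t_1s_i\mathsf N}\,\mathsf V\,e^{t_1s_i\mathsf N}.
\]
After setting $y=0$, the factor $e^{t_1s\mathsf N}$ becomes $e^{dt_1s}$. Put $\rho_i=t_1s_i$. Conjugation multiplies $x_k$ by $e^{-k\rho_i}$ and $\partial_{x_k}$ by $e^{k\rho_i}$. Substituting $z=e^{\rho_i}z_i$, we get
\[
\mathsf V(s_i)=\frac{e^{-\rho_i}}{t_2}[z_i^1]\exp\Bigg(\sum_k\frac{\sigma_k}{kt_1}(x_k-e^{k\rho_i}y_k)z_i^k\Bigg)\exp\Bigg(t_2\sum_k\sigma_k(\partial_{x_k}+e^{-k\rho_i}\partial_{y_k})z_i^{-k}\Bigg).
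\]
For $i<j$, moving the second exponential of $\mathsf V(s_j)$ past the first exponential of $\mathsf V(s_i)$ produces the factor
\[
\exp\Bigg(\frac{t_2}{t_1}\sum_k\frac{\sigma_k^2}{k}\big(1-e^{-k(\rho_j-\rho_i)}\big)\frac{z_i^k}{z_j^k}\Bigg).
\]
Now set $y=0$, use $ds_i=d\rho_i/t_1$ and let $s\to\infty$. The result is $(t_1t_2)^{-d}$ times \eqref{eq:Idef}, evaluated at $\xi_k=\sigma_kx_k/(kt_1)$.\qed

\begin{remark}
For $d=2$ one finds $I_{(1,1)}=\frac12+\frac{c_1}8$ and $I_{(2)}=\frac{c_1}4$. With \eqref{eq:knowncaps} this gives
\[
\langle\Capp(1,0),\Capp(-1,0)\rangle=\frac1{(t_1t_2)^{2}}\Big(\frac12+\frac{c_1}8-\frac{c_1}8\Big)=\GW_2(0|0,0),
\]
as \eqref{eq:gluing} requires.
\end{remark}

\section{The asymptotic computation}\label{sec:main}
\subsection{Proof of Theorem \ref{thm:main}}
We abbreviate $\eta=\eta_d(u)\geq d\log d$ and put
\[
S_1=\frac13\sqrt{2u(2\pi-u)\frac{t_2}{t_1}},\qquad S_2=\frac13\sqrt{2u(2\pi-u)\frac{t_1}{t_2}},
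\]
so that $S(u)=\max(0,l_1S_1+l_2S_2)$. For the sequence $c$ of Theorem \ref{thm:cap}, equation \eqref{eq:Fourier} gives
\begin{equation}\label{eq:S1}
\frac23\Big(\sum_k\frac{c_k}{k}\Big)^{1/2}=S_1 .
\end{equation}

\begin{proposition}\label{prop:spectrum}
Let $d\geq2$, $0<u<2\pi$ and $\delta_d(u)>0$. The numbers of Proposition \ref{prop:positivity} have the following properties.
\begin{enumerate}
\item\label{sp:A} $|\log A_\alpha|\leq C\eta$ for all $\alpha$.
\item\label{sp:B} $-C\eta\leq\log|B_{i,\alpha}|\leq S_id^{3/2}+C\eta$ for all $\alpha$ and $i=1,2$.
\item\label{sp:small} There is an $\alpha$ with $\log|B_{i,\alpha}|=O(\eta)$ for both $i=1,2$.
\item\label{sp:large} If $u$ is Diophantine, there is a sequence $\alpha=\alpha(d)$ with $\log|B_{i,\alpha}|=S_id^{3/2}+o(d^{3/2})$ for both $i=1,2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:spectral}, \eqref{eq:knowncaps} and Theorem \ref{thm:handle} we have
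\[
\sum_\alpha A_\alpha^{-1}=\frac1{d!\,(t_1t_2)^d},\qquad\sum_\alpha A_\alpha=\GW_d(2|0,0)\leq e^{C\eta}.
\]
All terms are positive, so \eqref{sp:A} follows.

Next, $\sum_\alpha A_\alpha^{-1}B_{1,\alpha}^{\pm2}=\|\Capp(\pm1,0)\|^2$. Equation \eqref{eq:knowncaps} gives $\|\Capp(-1,0)\|\leq e^{C\eta}$. Theorem \ref{thm:cap}, Lemma \ref{lem:upper} and \eqref{eq:S1} give $\|\Capp(1,0)\|\leq\exp(S_1d^{3/2}+Cd\log d)$. Together with \eqref{sp:A} this proves \eqref{sp:B} for $i=1$. The case $i=2$ is symmetric.

By \eqref{eq:knowncaps},
\[
\sum_\alpha\frac1{A_\alpha B_{1,\alpha}B_{2,\alpha}}=\langle\Capp(-1,0),\Capp(0,-1)\rangle=\sum_{\mu\vdash d}\frac1{\zz(\mu)\prod_i\sigma_{\mu_i}^2}\geq4^{-d}.
\]
Hence $B_{1,\alpha}B_{2,\alpha}\leq e^{C\eta}$ for some $\alpha$. The lower bounds in \eqref{sp:B} now give \eqref{sp:small}.

Finally, let $c'$ be obtained from $c$ by exchanging $t_1$ and $t_2$. Theorem \ref{thm:cap} gives
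\[
\sum_\alpha\frac{B_{1,\alpha}B_{2,\alpha}}{A_\alpha}=\langle\Capp(1,0),\Capp(0,1)\rangle=\sum_{\mu\vdash d}\frac{\zz(\mu)}{(t_1t_2)^{2d}}\,I_\mu(c)I_\mu(c')\prod_i\frac{\sigma_{\mu_i}^2}{\mu_i^2}.
\]
Every term on the right is nonnegative. We keep only $\mu=(1^d)$ and apply Lemma \ref{lem:lower}. By \eqref{sp:A} there is then an $\alpha$ with
\[
\log(B_{1,\alpha}B_{2,\alpha})\geq(S_1+S_2)d^{3/2}-o(d^{3/2}).
\]
The upper bounds in \eqref{sp:B} now give \eqref{sp:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sum \eqref{eq:spectral} has at most $2^d$ terms. If $l_1l_2\geq0$, parts \eqref{sp:A} and \eqref{sp:B} of Proposition \ref{prop:spectrum} bound each of them by $\exp(S(u)d^{3/2}+C\eta)$. The same holds for $t_1=t_2$, because then $B_{1,\alpha}=B_{2,\alpha}$ and $S_1=S_2$. This proves the upper bound.

If $l_1+l_2$ is even, all terms of \eqref{eq:spectral} are positive, so $\GW_d(u)$ is at least as large as each of them. The term from Proposition \ref{prop:spectrum}\eqref{sp:small} has logarithm $o(d^{3/2})$. The term from Proposition \ref{prop:spectrum}\eqref{sp:large} has logarithm $(l_1S_1+l_2S_2)d^{3/2}+o(d^{3/2})$. This proves the lower bound.
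\end{proof}

\subsection{Proof of Corollary \ref{cor:main}}
The limit in part \eqref{it:conn} is immediate from Theorem \ref{thm:main}. For the connected series, suppose that a power series $F$ without constant term has coefficients bounded by $K^de^{ad^{3/2}}$ for some $a\geq0$. The function $d^{3/2}$ is superadditive and $d$ has fewer than $2^d$ compositions. So the coefficients of $e^F-1$ and $\log(1+F)$ are bounded by $(2K)^de^{ad^{3/2}}$. Since $S(u)>0$, the connected and disconnected series therefore have the same limit superior.

We turn to part \eqref{it:coeff}. The description of the fixed loci in \cite[Proposition 3.1]{Schimpf} shows that $P_{n,d}=0$ for $n<-N$, where $0\leq N=O(d^2)$. Thus $p^NZ_d(p)$ is a rational function without poles in the open unit disc. The logarithm of its modulus is at most the Poisson integral $\mathcal P$ of its boundary values. By \eqref{eq:GWPT} and Theorem \ref{thm:main}\eqref{it:upper}, these boundary values are at most $S(\pi)d^{3/2}+C\eta_d(u)$.

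The Poisson kernel at $p$ is at most $2/(1-|p|)$, and $\delta_d(u)^{-1/2}\leq\sum_{k\leq d}|\sin(ku/2)|^{-1/2}$ has mean $O(d)$. Jensen's inequality gives
\[
\mathcal P[\log\delta_d^{-1}](p)\leq2\log\mathcal P[\delta_d^{-1/2}](p)\leq2\log\frac{Cd}{1-|p|}.
\]
It follows that
\begin{equation}\label{eq:annulus}
\log|Z_d(p)|\leq S(\pi)d^{3/2}+Cd\log\frac d{\big|1-|p|\big|}\qquad\text{for }0<\big|1-|p|\big|\leq d^{-2}.
\end{equation}
For $|p|>1$ we used the functional equation $Z_d(p^{-1})=p^{-d_\beta}Z_d(p)$ \cite[Theorem 1.3]{Schimpf}. Cauchy's estimate on the circle $|p|=1-1/(d^2+|n|)$ now gives the upper bound for $P_{n,d}$.

For the lower bound let $m_d$ be the maximum of $0$ and the numbers $\log|P_{n,d}|$ with $|n|\leq d^6$. By the upper bound, the terms with $n>d^6$ contribute $o(1)$ to $Z_d(p)$ if $|p|\leq1-d^{-4}$. Hence
\begin{equation}\label{eq:inner}
\log|Z_d(p)|\leq m_d+O(\log d)\qquad\text{for }1-d^{-2}\leq|p|\leq1-d^{-4}.
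\end{equation}
Choose $u$ such that $u/2\pi$ is a quadratic irrational, and put $p_0=-e^{iu}$. The distance from $p_0$ to the poles of $Z_d$ is at least a fixed positive multiple of $d^{-2}$. Let $r=d^{-3}$ and consider discs centered at $(1-r)p_0$. For large $d$ the disc of radius $3r$ contains no pole. Then \eqref{eq:annulus} and the sub-mean value inequality give $\log|Z_d|\leq Cd^{3/2}$ on the disc of radius $2r$. On the disc of radius $r-d^{-4}$ we have \eqref{eq:inner}. Hadamard's three circles theorem for the radii $r-d^{-4}$, $r$ and $2r$ yields
\[
\log\GW_d(u)=\log|Z_d(p_0)|\leq m_d+O(\log d)+O(d^{-1})\cdot Cd^{3/2}.
\]
Therefore $\liminf m_d/d^{3/2}\geq S(u)$. Letting $u\to\pi$ finishes the proof.\qed

\section{Bethe roots near the antidiagonal}\label{sec:Bethe}
In this section we prove Theorem \ref{thm:handle}. Throughout, $l_1=l_2=0$ and $\hbar=t_1+t_2$.

\subsection{Continuation of the Bethe roots}
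The Bethe equations for $\bY=(Y_1,\dots,Y_d)$ can be written as
\begin{equation}\label{eq:Bethe}
-p=\frac{Y_i}{Y_i-\hbar}\prod_{j\neq i}G(Y_j-Y_i),\qquad G(y)=\frac{(y-t_1)(y-t_2)(y+\hbar)}{(y+t_1)(y+t_2)(y-\hbar)}.
\end{equation}
A solution is \emph{admissible} if none of the linear factors vanishes. We use the following part of Schimpf's results.

\begin{theorem}[{\cite[Theorems 1.4 and 1.8]{Schimpf}}]\label{thm:Schimpf}
For each $\lambda\vdash d$ there is an admissible solution $\bY^\lambda$ of \eqref{eq:Bethe} over $\BQ(t_1,t_2)[[p]]$, indexed by the boxes of $\lambda$, with $Y^\lambda_{(i,j)}=-it_1-jt_2+O(p)$. There is a symmetric rational function $A(\bY)$, finite and nonzero at each $\bY^\lambda$, such that the stationary descendent stable pair series of $C\times\BC^2$ are
\[
\Big\langle\prod_a\mathsf{ch}_{z_a}(\mathsf{pt})\Big\rangle_d=p^{d(1-g)}\sum_{\lambda\vdash d}A(\bY^\lambda)^{g-1}\prod_a\Bigg(\frac{(1-e^{-t_1z_a})(1-e^{-t_2z_a})}{t_1t_2}\sum_{\Box\in\lambda}e^{z_aY_\Box^\lambda}\Bigg).
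\]
\end{theorem}

For a symmetric polynomial $f$ in $d$ variables put
\begin{equation}\label{eq:moments}
\langle f\rangle_g=\sum_{\lambda\vdash d}A(\bY^\lambda)^{g-1}f(\bY^\lambda).
\end{equation}
By \eqref{eq:GWPT} we have $\langle1\rangle_g=\GW_d(g|0,0)$. Theorem \ref{thm:Schimpf} shows that $\langle f\rangle_g$ is $p^{d(g-1)}$ times a $\BC[t_1,t_2]$-linear combination of stationary descendent series. It is a power series in $p$, because stable pairs on $C\times\BC^2$ have $n\geq d(1-g)$. Its coefficients are Laurent polynomials in $t_1,t_2$, because the moduli spaces are proper over $\Sym^d\BC^2$; compare \cite[Lemma 1]{PP}. By \cite[Theorem 5]{PP} it is a rational function whose denominator in $p$ is a product of factors $1-(-p)^k$ with $k\leq d$.

We now set $t_1=1$ and $t_2=\hbar-1$, which loses nothing by homogeneity. Every $\langle f\rangle_g$ is then a regular function on
\[
\Omega=\{(\hbar,p)\in\BC^2:\ \hbar\neq1,\ (-p)^k\neq1\text{ for }1\leq k\leq d\}.
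\]
Regard the $\bY^\lambda$ as an unordered collection of points of $\Sym^d\BC$. The sums $\sum_\lambda f(\bY^\lambda)=\langle f\rangle_1$ generate the ring of polynomial functions of such a collection. So the collection extends to a morphism from $\Omega$ to a symmetric power of $\Sym^d\BC$. We call the members of its value at $\omega\in\Omega$ the \emph{Bethe points} over $\omega$.

There is a dense Zariski open subset $\Omega^\circ\subset\Omega$ over which all Bethe points are admissible solutions of \eqref{eq:Bethe}, the function $A$ is finite and nonzero on them, and \eqref{eq:moments} holds. Indeed, all of this holds at the generic point. The Bethe points over $(0,0)$ are the multisets of contents $\{j-i:(i,j)\in\lambda\}$. They are pairwise distinct, since a partition is determined by the lengths of its diagonals.

Fix a real $u$ with $\delta=\delta_d(u)>0$ and put
\[
p_0=-e^{iu},\qquad\epsilon=\frac{\delta}{400\,d^3}.
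\]

\begin{lemma}\label{lem:holo}
There are nowhere vanishing holomorphic functions $a_\lambda(\hbar)$, $\lambda\vdash d$, on the disc $|\hbar|<2\epsilon$ such that $\langle1\rangle_g(\hbar,p_0)=\sum_\lambda a_\lambda(\hbar)^{g-1}$ for all $g\geq0$.
\end{lemma}

\begin{proof}
For $0\leq r\leq1$ and real $\theta$ we have $|1-re^{i\theta}|\geq|\sin(\theta/2)|$. So the segment $[0,p_0]$ has a connected open neighborhood $U$ on which
\begin{equation}\label{eq:U}
|1-(-p)^k|>\delta/2\qquad\text{for }1\leq k\leq d.
\end{equation}
Let $\Omega'=\{|\hbar|<2\epsilon\}\times U$. We claim that every coordinate of every Bethe point over $\Omega'$ lies within $1/4$ of an integer.

By continuity it suffices to check this over $\Omega'\cap\Omega^\circ$. Given a Bethe point $\bY$, put $Y_0=0$. Join two indices in $\{0,\dots,d\}$ if the corresponding coordinates have distance less than $1/(4d)$ in $\BC/\BZ$. The claim follows if this graph is connected. Otherwise let $J$ be a connected component that does not contain $0$. As in \cite[Section 5.2]{Schimpf}, we multiply the equations \eqref{eq:Bethe} for $i\in J$ and use $G(y)G(-y)=1$:
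\[
(-p)^{|J|}=\prod_{i\in J}\frac{Y_i}{Y_i-\hbar}\prod_{\substack{i\in J\\ j\in\{1,\dots,d\}\setminus J}}G(Y_j-Y_i).
\]
Here
\[
G(y)=\frac{y-1}{y-1+\hbar}\cdot\frac{y+1-\hbar}{y+1}\cdot\frac{y+\hbar}{y}\cdot\frac{y}{y-\hbar}.
\]
Thus $(-p)^{|J|}$ is a product of at most $5d^2$ factors $(1\pm\hbar/y)^{\pm1}$ with $|y|\geq1/(4d)$. Each factor has a logarithm of modulus at most $16d\epsilon$, and these bounds add up to at most $\delta/5$. Hence $|1-(-p)^{|J|}|\leq2\delta/5$, contradicting \eqref{eq:U}. This proves the claim.

Rounding all coordinates to the nearest integer is therefore locally constant on the connected set $\Omega'$. Comparing with $(0,0)$, we see that over each $\omega\in\Omega'$ exactly one Bethe point $y_\lambda(\omega)$ rounds to the contents of $\lambda$. The $y_\lambda$ are pairwise distinct, and hence they are holomorphic maps $\Omega'\to\Sym^d\BC$.

Locally on $\Omega'$ we can now choose a symmetric polynomial $f_{\lambda,\omega}$, of bounded degree and holomorphic in $\omega$, that equals $1$ at $y_\lambda(\omega)$ and $0$ at the other Bethe points. The functions $\langle f_{\lambda,\omega}\rangle_2(\omega)$ and $\langle f_{\lambda,\omega}\rangle_0(\omega)$ are holomorphic. Over $\Omega^\circ$ they equal $A(y_\lambda)$ and $A(y_\lambda)^{-1}$. So $A(y_\lambda)$ extends to a nowhere vanishing holomorphic function on $\Omega'$, and \eqref{eq:moments} continues to hold. We let $a_\lambda$ be its restriction to $p=p_0$.
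\end{proof}

\subsection{Proof of Theorem \ref{thm:handle}}
The series $\GW_d(g|0,0)$ is homogeneous of degree $d(2g-2)$ in $t_1,t_2$. A domain curve has at most $d$ connected components, and each contributes the integrand $\Lambda(t_1)\Lambda(t_2)/(t_1t_2)$. Hence
\[
R_g(\hbar)\coloneqq(\hbar-1)^d\,\langle1\rangle_g(\hbar,p_0)
\]
is a polynomial of degree at most $2dg$. The maximum principle, applied to $R_g/\hbar^{2dg}$, gives
\begin{equation}\label{eq:Bernstein}
|R_g(\hbar)|\leq\big(|\hbar|/r\big)^{2dg}\max_{|\hbar'|=r}|R_g(\hbar')|\qquad\text{for }|\hbar|\geq r>0.
\end{equation}
Put $M(r)=\max_\lambda\max_{|\hbar|=r}\log|a_\lambda(\hbar)|$. We compare $M(\epsilon)$ and $M(\epsilon/2)$ in two ways.

First apply \eqref{eq:Bernstein} with $|\hbar|=\epsilon$ and $r=\epsilon/2$, take $g$-th roots and let $g\to\infty$. Since $\limsup_n|\sum_\lambda a_\lambda^n|^{1/n}=\max_\lambda|a_\lambda|$, we obtain
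\begin{equation}\label{eq:M1}
M(\epsilon)-M(\epsilon/2)\leq2d\log2.
\end{equation}

Second, the antidiagonal evaluation \cite[Theorem 7.1]{BP} gives
\[
\sum_{\lambda\vdash d}a_\lambda(0)^{g-1}=(-1)^{d(g-1)}\sum_{\lambda\vdash d}\Big(\frac{d!}{\dim\lambda}\Big)^{2g-2}
\]
for all $g$, so $|a_\lambda(0)|\leq d!^2$. By Lemma \ref{lem:holo} the function $M(\epsilon)-\log|a_\lambda|$ is harmonic and nonnegative on $|\hbar|\leq\epsilon$. By Harnack's inequality its values on $|\hbar|=\epsilon/2$ are at least a third of its value at $0$. Thus
\begin{equation}\label{eq:M2}
M(\epsilon)-M(\epsilon/2)\geq\tfrac13\big(M(\epsilon)-2\log d!\big).
\end{equation}

Together, \eqref{eq:M1} and \eqref{eq:M2} give $M(\epsilon)\leq2\log d!+6d\log2$. So $|R_2|\leq e^{Cd\log d}$ on the circle $|\hbar|=\epsilon$. We apply \eqref{eq:Bernstein} once more, with $g=2$, $r=\epsilon$ and $\hbar=1+t_2/t_1$. This costs a factor $(C/\epsilon)^{4d}\leq e^{C\eta_d(u)}$, and the theorem follows by homogeneity.\qed

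\section{Auxiliary Lemmas}\label{sec:aux}
Let $c=(c_k)_{k\geq1}$ be a sequence with $0\leq c_k\leq b/k$ for some constant $b$, and put
\[
\varkappa=\sum_{k\geq1}\frac{c_k}k.
\]
The sequence of Theorem \ref{thm:cap} satisfies this with $b=4t_2/t_1$ for every real $u$.

\begin{lemma}\label{lem:upper}
There is a constant $C$, depending only on $b$, such that for all $d\geq2$ and $\mu\vdash d$
\[
I_\mu(c)\leq\exp\Big(\tfrac23\sqrt\varkappa\,d^{3/2}+Cd\log d\Big).
\]
\end{lemma}

\begin{proof}
Since $I_\mu(c)$ involves only $c_1,\dots,c_d$, we may assume $c_k=0$ for $k>d$. The exponential in \eqref{eq:Idef} has nonnegative coefficients in $z$ and $\xi$. So each coefficient is at most its value at a positive point divided by the corresponding monomial. Let $\tau>0$ and take
\[
z_i=e^{-\tau(d-i)},\qquad\xi_k=2^{-k}.
\]
Then $\sum_{i,k}\xi_kz_i^k\leq d$ and $\sum_{i<j}\sum_kc_k(z_i/z_j)^k\leq d\varkappa/\tau$. The substitution $T_i=\rho_i+\tau(i-1)$ gives
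\begin{equation}\label{eq:gas}
I_\mu(c)\leq(2e)^d\,e^{\tau d^2+d\varkappa/\tau}\int_{\BR_{\geq0}^d}e^{-\CE(T)}\,dT,
\end{equation}
where
\[
\CE(T)=\sum_iT_i+\sum_{i<j}V(T_j-T_i),\qquad V(x)=\sum_kc_ke^{-k|x|}.
\]
Put $a=\log d$. If $\varkappa\leq a^2/d$, we take $\tau=a/d$, and the lemma follows from $V\geq0$. So we assume $\varkappa>a^2/d$ and take $\tau=\sqrt{\varkappa/d}$. Then $\tau d^2+d\varkappa/\tau=2\sqrt\varkappa\,d^{3/2}$.

It remains to bound $\CE$ from below. The kernel $V$ is positive semidefinite, with $\int V=2\varkappa$ and $V(0)=O(\log d)$. Let $m=2\sqrt{\varkappa d}$. Define $r(y)=(m-y)/(2\varkappa)$ for $-a\leq y\leq m$ and $r(y)=0$ otherwise. Positivity of $V$ on the signed measure $\sum_i\delta_{T_i}-r(y)dy$ gives
\[
\frac12\sum_{i,j}V(T_i-T_j)\geq\sum_i(V*r)(T_i)-\frac12\int r\cdot(V*r).
\]
For $x\geq0$ we have
\[
(V*r)(x)\geq\int_{-a}^\infty V(x-y)\frac{m-y}{2\varkappa}\,dy\geq m-x-\frac{m+a+1}{2}\,e^{-a}=m-x-O(1).
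\]
By Young's inequality and $\varkappa>a^2/d$,
\[
\frac12\int r\cdot(V*r)\leq\varkappa\int r^2=\frac{(m+a)^3}{12\varkappa}=\frac{m^3}{12\varkappa}+O(d\log d).
\]
Altogether we obtain, on $\BR^d_{\geq0}$,
\[
\CE\geq\CE_0\coloneqq dm-\frac{m^3}{12\varkappa}-Cd\log d=\tfrac43\sqrt\varkappa\,d^{3/2}-Cd\log d.
\]
We also have $\CE\geq\sum_iT_i$, and so $\CE\geq(1-\frac1d)\CE_0+\frac1d\sum_iT_i$. The integral in \eqref{eq:gas} is therefore at most $d^de^{-(1-1/d)\CE_0}$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
If $c$ is fixed and $c_1>0$, then $\displaystyle\liminf_{d\to\infty}d^{-3/2}\log I_{(1^d)}(c)\geq\tfrac23\sqrt\varkappa$.
\end{lemma}

\begin{proof}
Write $a_{ijk}(\rho)=c_k(1-e^{-k(\rho_j-\rho_i)})$. A \emph{configuration} is a family $\bn=(n_{ijk})$ of nonnegative integers, indexed by $1\leq i<j\leq d$ and $k\geq1$, almost all of them zero. We think of $n_{ijk}$ as the number of arcs of size $k$ from $i$ to $j$. For $0\leq h\leq d$ put
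\[
F_h(\bn)=\sum_{i\leq h<j}\sum_kk\,n_{ijk},\qquad w(\bn,\rho)=\prod_{i,j,k}\frac{a_{ijk}(\rho)^{n_{ijk}}}{n_{ijk}!}.
\]
A \emph{flow} is a configuration together with integers $n_1,\dots,n_d\geq0$ such that
\begin{equation}\label{eq:flow}
F_h(\bn)+n_1+\dots+n_h=h\qquad\text{for }1\leq h\leq d.
\end{equation}
Expanding \eqref{eq:Idef} gives
\begin{equation}\label{eq:flowsum}
I_{(1^d)}(c)=\int_{0<\rho_1<\dots<\rho_d}e^{-\sum_i\rho_i}\sum_{\text{flows}}\frac{w(\bn,\rho)}{n_1!\cdots n_d!}\,d\rho.
\end{equation}
We will sample a configuration at random and then complete it to a flow at negligible cost.

\emph{Step 1: a random configuration.} Fix $0<\epsilon<1$ and an integer $K\geq1$. In this proof, implied constants may depend on $c,\epsilon,K$. Put $\tau=\sqrt{\varkappa/d}$ and
\[
\varphi(x)=\big(1-(x-\epsilon)_+\big)^{-1/2}-1,\qquad\bar\rho_i=\tau\sum_{h=1}^i\varphi(h/d).
\]
The function $\varphi$ is nonnegative and Lipschitz on $[0,1]$. Let the $n_{ijk}$ be independent Poisson variables with means
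\[
m_{ijk}=\begin{cases}a_{ijk}(\bar\rho)\,e^{-k\tau(j-i)},&\text{if }k\leq K\text{ and }j-i\leq K/\tau,\\0,&\text{otherwise.}\end{cases}
\]
We have $\sum_{i,j,k}k(j-i)n_{ijk}=\sum_hF_h$. Hence every configuration of positive probability satisfies
\begin{equation}\label{eq:tilt}
w(\bn,\bar\rho)=\operatorname{Prob}(\bn)\cdot\exp\Big(\sum_{i,j,k}m_{ijk}+\tau\sum_hF_h(\bn)\Big).
\end{equation}

Put $\psi_k(x,y)=c_k\big(e^{-ky}-e^{-k(1+\varphi(x))y}\big)$. If $k\leq K$, $j-i\leq K/\tau$ and $i\leq h\leq j$, then
\begin{equation}\label{eq:means}
m_{ijk}=\psi_k\big(h/d,\tau(j-i)\big)+O(d^{-1/2}).
\end{equation}
Define
\[
\alpha=\sum_{k\leq K}\int_0^1\!\!\int_0^K\psi_k(x,y)\,dy\,dx,\qquad\beta(x)=\sum_{k\leq K}\int_0^Kky\,\psi_k(x,y)\,dy.
\]
As $K\to\infty$, these increase to
\begin{equation}\label{eq:limits}
\varkappa\int_0^1\Big(1-\frac1{1+\varphi(x)}\Big)dx\qquad\text{and}\qquad\varkappa\Big(1-\frac1{(1+\varphi(x))^2}\Big)=\varkappa\,(x-\epsilon)_+ .
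\end{equation}
By \eqref{eq:means} and Riemann sums,
\[
\sum_{i,j,k}m_{ijk}=\frac d\tau\big(\alpha+o(1)\big),\qquad\BE F_h\leq\frac{\beta(h/d)+o(1)}{\tau^2}.
\]
The second estimate is uniform in $h$, and it is an equality for $K/\tau<h\leq d-K/\tau$. In particular $\BE F_h\leq(h-\epsilon d)_++o(d)$.

\emph{Step 2: typical configurations.} We claim that for large $d$ the following three conditions hold together with probability at least $1/2$:
\begin{enumerate}
\item[(a)] $F_h\leq h$ for all $h$;
\item[(b)] $\tau\sum_hF_h=\frac d\tau\big(\int_0^1\beta+o(1)\big)$;
\item[(c)] $\sum_h|F_h-F_{h-1}|\leq Cd^{5/4}$.
\end{enumerate}

The variable $F_h$ has mean $O(d)$ and is a combination of independent Poisson variables with coefficients between $1$ and $K$. So its fourth central moment is $O(d^2)$. By Markov's inequality and a union bound, with probability $1-o(1)$ we have $|F_h-\BE F_h|\leq d^{4/5}$ for all $h$. This gives (b), and it gives (a) for $h\geq\epsilon d/2$. For $h<\epsilon d/2$ and large $d$ we have $F_h=0$, because $\bar\rho_j=0$ for $j\leq\epsilon d$.

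The difference
\[
F_h-F_{h-1}=\sum_{j>h}\sum_kk\,n_{hjk}-\sum_{i<h}\sum_kk\,n_{ihk}
\]
has variance $O(\sqrt d)$. By \eqref{eq:means} its mean is $O(1)$ for $K/\tau<h\leq d-K/\tau$. For the remaining $O(\sqrt d)$ values of $h$ its mean is $O(\sqrt d)$. Hence $\BE\sum_h|F_h-F_{h-1}|=O(d^{5/4})$. Markov's inequality gives (c) with probability at least $3/4$ for a suitable $C$, and the claim follows.

We call a configuration of positive probability \emph{typical} if it satisfies (a)--(c). By \eqref{eq:tilt},
\begin{equation}\label{eq:typical}
\log\sum_{\bn\text{ typical}}w(\bn,\bar\rho)\geq\frac d\tau\Big(\alpha+\int_0^1\beta+o(1)\Big).
\end{equation}

\emph{Step 3: completion to a flow.} Let $\bn$ be typical and put $D_h=h-F_h\geq0$. For each integer $r\geq1$, decompose $\{1\leq h\leq d:D_h\geq r\}$ into maximal intervals $[i,j)$ with $1\leq i<j\leq d+1$. For each such interval we increase $n_{ij1}$ by one if $j\leq d$. If $j=d+1$ we instead increase $n_i$ by one, starting from $n_i=0$. Each $h$ lies in exactly $D_h$ intervals, so the result satisfies \eqref{eq:flow}. By (c) the number of intervals is
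\[
\sum_h(D_h-D_{h-1})_+=O(d^{5/4}).
\]
The configuration $\bn$ can be recovered from the flow and the list of intervals. So each flow arises from at most $\exp(O(d^{5/4}\log d))$ typical configurations.

Now restrict the integral \eqref{eq:flowsum} to the region
\[
\rho_i-\rho_{i-1}\geq\bar\rho_i-\bar\rho_{i-1}+\frac1d\qquad(1\leq i\leq d),
\]
where $\rho_0=\bar\rho_0=0$. There we have $a_{ijk}(\rho)\geq a_{ijk}(\bar\rho)$ and $a_{ij1}(\rho)\geq c_1/(2d)$. All multiplicities in a flow are at most $d$. So the completion lowers the weight of $\bn$ by a factor of at most $\exp(O(d^{5/4}\log d))$. The integral of $e^{-\sum_i\rho_i}$ over the region is $\exp\big(-\sum_i\bar\rho_i-\frac{d+1}2\big)/d!$, and
\[
\sum_i\bar\rho_i=\tau d^2\Big(\int_0^1(1-x)\varphi(x)\,dx+o(1)\Big).
\]
Together with \eqref{eq:typical} this gives
\[
\liminf_{d\to\infty}\frac{\log I_{(1^d)}(c)}{\sqrt\varkappa\,d^{3/2}}\geq\frac\alpha\varkappa+\frac1\varkappa\int_0^1\beta(x)\,dx-\int_0^1(1-x)\varphi(x)\,dx.
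\]
Let $K\to\infty$ and then $\epsilon\to0$. By \eqref{eq:limits} the right hand side tends to
\[
\int_0^1\big(1-\sqrt{1-x}\big)dx+\int_0^1x\,dx-\int_0^1\big(\sqrt{1-x}-(1-x)\big)dx=\frac13+\frac12-\frac16=\frac23.\qedhere
\]
\end{proof}

\end{document}
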